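\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\def\beq{\begin{equation}}
\def\enq{\end{equation}}
\def\beqa{\begin{eqnarray}}
\def\enqa{\end{eqnarray}}
\def\MeV{\,\mbox{MeV}}
\def\GeV{\,\mbox{GeV}}
\def\im{\mathop{\rm Im}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\def\nn{\nonumber}

\begin{document}

\title{Dispersive approach to the $D_{sJ}(2317)$ meson and two-sided bounds
on the $g_{D_{sJ}DK}$ coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive lower and upper bounds, in closed form, on the coupling constant
$g_{D_{sJ}DK}$. They follow from unitarity and a twice subtracted dispersion
relation. They hold for any quark structure of the $D_{sJ}(2317)$ and any
spectrum of heavier scalar states, and they allow for a left-hand cut. The
inputs are a band for the driving term of the $DK$ $S$ wave in the elastic
region and, for the lower bound, a condition on the phase shift that is
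supported by lattice QCD. The lower bound is the best possible under these
conditions. With the Weinberg--Tomozawa driving term we get
$6.0\GeV\leq g_{D_{sJ}DK}\leq8.0\GeV$. If that term is correct only within a
factor of two, we get $4.3\GeV\leq g_{D_{sJ}DK}\leq9.0\GeV$. Both intervals
exclude the four-quark sum rule result, $2.5$--$3.8\GeV$.
\end{abstract}
\maketitle

\section{Introduction}

The $D_{sJ}^+(2317)$, found by BaBar \cite{babar} and now called
$D_{s0}^*(2317)$, is much lighter than the scalar $c\bar s$ level of the quark
model. It lies $45\MeV$ below the $DK$ threshold, and it has been described as
a $c\bar s$ state, as a four-quark state and as a $DK$ molecule. Its coupling
to $DK$ has been proposed as a way to choose among these pictures. Using a
diquark-antidiquark current in a QCD sum rule, Nielsen \cite{nielsen} obtained
\beq
2.5\GeV\leq g_{D_{sJ}DK}\leq3.8\GeV,
\label{old}
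\enq
about one third of the light-cone sum rule result for a $c\bar s$ current
\cite{ww}.

The coupling has also been extracted from unitarized chiral amplitudes
\cite{guo,gam} and from lattice QCD \cite{mohler,torres,bali,cheung}. Some
results are collected in Table~\ref{tab1}. We write $g\equiv g_{D_{sJ}DK}$ for
the coupling to one charge channel, as in ref.~\cite{nielsen}, and
$g_0=\sqrt2\,g$ for the coupling to the isoscalar state.

\begin{table}[htb]
\caption{Earlier values of the coupling, in GeV.}
\begin{tabular}{|l|c|c|}
\hline
method & $g$ & $g_0$\\
\hline
four-quark sum rule \cite{nielsen} & $2.5$--$3.8$ & $3.5$--$5.4$\\
$c\bar s$ sum rule, as quoted in \cite{nielsen} & $9.2\pm0.5$ & $13.0\pm0.7$\\
unitarized chiral \cite{guo,gam} & $7.2$ & $10.2$\\
lattice \cite{mohler,torres} & $8.9\pm1.1$ & $12.6\pm1.5$\\
lattice \cite{bali} & $\approx8$ & $\approx11$\\
\hline
\end{tabular}
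\label{tab1}
\end{table}

The chiral and lattice values come from continuing a chosen form of the
amplitude to the pole. The chiral amplitudes depend on a unitarization scheme,
a regulator, and a choice of channels and bare states. The lattice analyses use
an effective range formula or a $K$ matrix without a left-hand cut. At the pole
the $DK$ momentum is $|k|=185\MeV>m_\pi$, so for physical masses the pole lies
on the two-pion exchange cut of the $S$ wave. This cut is still neglected in
recent lattice work \cite{meinel}. Weinberg's relation \cite{weinberg} and its
refinements \cite{range} have range corrections that are estimated but not
bounded. Upper limits on couplings can be obtained from vertex functions
\cite{gi} and from Adler--Weisberger sum rules \cite{chow}. We know of no lower
bound on $g$ that allows for both a left-hand cut and arbitrary heavier states.

Here we prove such a bound, together with an upper one. The main step is an
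exact identity for the difference between the residues of two unitary
amplitudes. It shows that the residue increases with the driving term and with
the absorptive part above the elastic region. The smallest residue therefore
belongs to one amplitude, which can be written down.

Several tools are borrowed. The setting is that of the one-channel Roy equation
\cite{roy}. Omn\`es functions \cite{omnes} were used to compare its solutions,
in the study of their uniqueness, by Pomponiu and Wanders \cite{pw} and by
Gasser and Wanders \cite{gw}. The extremal amplitude has the
Castillejo--Dalitz--Dyson form \cite{cdd}. The upper bound uses the dual method
of refs.~\cite{dual}. What we add is the comparison of bound state residues,
the optimal lower bound, and the resulting interval for $g$.

\section{The $g_{D_{sJ}DK}$ coupling constant}

We work in the isospin limit and write $m=m_{D_{sJ}}$,
\beqa
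&&s_t=(m_D+m_K)^2,\qquad s_-=(m_D-m_K)^2,\nn\\
&&s_0=m_D^2+m_K^2,\qquad d=m^2-s_0 .
\enqa
The elastic window is $W=[s_t,s_1]$, with $s_1\leq(m_{D_s}+m_\eta)^2$, so that
$s_0<m^2<s_t<s_1$. For $x\geq s_t$ the phase space is
\beq
\rho(x)={p\over16\pi\phi(x)},\quad p=\sqrt{x-s_t},\quad
\phi(x)={x\over\sqrt{x-s_-}} .
\label{rho}
\enq
Both $\rho$ and $\phi$ increase with $x$. The isoscalar $S$-wave amplitude $T$
is normalized by $S=1+2i\rho T$. On $W$ we write $S=e^{2i\delta}$, with
$\delta$ continuous and $\delta(s_t)=\pi$.

The calculation starts from the isoscalar forward amplitude $A=T+A_h$, where
$A_h$ is the sum of the higher partial waves. Since $t=0$, it has no two-pion
exchange cut. It has the pole $g_0^2/(m^2-s)$, which defines $g_0$, and the
$D_s^*$ pole, which we write as
\beq
A_B(s)={g_*^2\,(s-s_t)(s-s_-)\over2m_{D_s^*}^2\,(m_{D_s^*}^2-s)} .
\enq
Crossing gives $A(2s_0-u)=\bar A(u)$, where
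$\bar A={3\over2}\bar A_{I=1}-{1\over2}\bar A_{I=0}$ is built from the
$D\bar K$ amplitudes. We take these to have no bound states. Let a hat denote
division by $(x-s_0)^2$, and let $\hat g^2=g_0^2/d^2$. We write the forward
dispersion relation with two subtractions at $s_0$ and separate the $S$ wave.
For $x\in W$ this gives
\beq
\hat T(x)=\hat\Lambda(x)+{\hat g^2\over m^2-x}
+{1\over\pi}\int_{s_t}^\infty{\im\hat T(y)\,dy\over y-x-i0},
\label{dr}
\enq
with the real driving term
\beqa
\Lambda(x)&=&t_0+t_1(x-s_0)+A_B(x)-\re A_h(x)\nn\\
&+&{(x-s_0)^2\over\pi}\,{\rm p.v.}\!\int{\im\hat A_h(y)\,dy\over y-x}\nn\\
&+&{(x-s_0)^2\over\pi}\int_{s_t}^\infty
{\im\bar A(u)\,du\over(u-s_0)^2(u+x-2s_0)} .
\label{lam}
\enqa
Here $t_0$ and $t_1$ are the subtraction constants.

The effect of the left-hand cut of $T$ is contained in $\Lambda$. The $D_{sJ}$
and the strong $S$-wave rescattering are not. Heavier scalar states, of any
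quark content, and channels such as $D_s\eta$ enter Eq.~(\ref{dr}) through
$\im T$ above $s_1$, which we leave free. At lowest order the
Weinberg--Tomozawa theorem \cite{wt} gives $t_0=0$ and $t_1=1/F^2$, where $F$
is the Goldstone boson decay constant. The pole term does not alter these
values, since it carries the factor $(x-s_0)^2$, as it must for a derivative
coupling.

The proofs use only the following conditions.

(a) $T$ is H\"older continuous on bounded parts of $[s_t,\infty)$, obeys
$|S|\leq1$ there, and satisfies Eq.~(\ref{dr}) on $W$.

(b) There are constants $c_\pm>0$ such that, on $W$,
\beq
c_-(x-s_0)\leq\Lambda(x)\leq c_+(x-s_0).
\label{band}
\enq

(c) The scattering is elastic on $W$, and $\pi/2\leq\delta<\pi$ for
$s_t<x<s_1$. In other words, $k\cot\delta$ is finite and not positive there.

The lower bound needs (a), (c) and the left half of (b). The upper bound needs
only (a) and the right half of (b).

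{\it A sum rule.} Let $P$ be a real function on $W$ that belongs to $L^r$ for
some $r>1$, and define
\beq
M(s)=\int_W{P(x)\,dx\over x-s}.
\label{M}
\enq
On the real axis $M(x)$ means $M(x+i0)$, so that $\im M=\pi P$. We multiply the
real part of Eq.~(\ref{dr}) by $P$ and integrate over $W$. By (a), $\im\hat T$
is bounded and is $O(y^{-2})$, so it belongs to every $L^q$ with $q\geq1$.
The Hilbert transform is antisymmetric between $L^r$ and $L^q$ when
$1/r+1/q=1$ \cite{tit}. Hence the double integral equals
$-{1\over\pi}\int\im\hat T\,\re M$, and we get
\beq
\hat g^2M(m^2)=\int_WP\hat\Lambda\,dx
-{1\over\pi}\int_{s_t}^\infty\im(\hat TM)\,dx .
\label{sr}
\enq
The two bounds come from two choices of $P$.

{\it Comparison of two amplitudes.} Let $T$ and $T_*$ both satisfy (a), with
the same $m$, and let both be elastic on $W$. Quantities that belong to $T_*$
carry a star. Put $\pi\theta=2\pi-\delta-\delta_*$. This function is H\"older
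continuous and vanishes at $s_t$. Suppose that
\beq
0\leq\theta\leq1\ \ \mbox{on}\ W,\qquad\theta(s_1)>0,
\label{theta}
\enq
and choose
\beq
M(s)={1\over s_1-s}\exp\int_W{\theta(x)\,dx\over x-s}.
\enq
This function is analytic outside $W$ and behaves as $-1/s$ at infinity. It is
bounded near $s_t$ and is $O(|s-s_1|^{\theta(s_1)-1})$ near $s_1$ \cite{musk}.
It is positive below $s_t$, negative above $s_1$, and has the phase $\pi\theta$
on $W$. By Cauchy's theorem it has the form (\ref{M}), with
\beq
P={|M|\over\pi}\sin\pi\theta\geq0,\qquad\int_WP\,dx=1,
\enq
and $P\in L^r$ for some $r>1$.

On $W$, elastic unitarity gives
\beq
T-T_*={\sin(\delta-\delta_*)\over\rho}\,e^{i(\delta+\delta_*)} .
\enq
Therefore $(T-T_*)M$ is real on $W$. When we subtract the sum rules (\ref{sr})
for $T$ and $T_*$, the window drops out of the last term, and
\beqa
(\hat g^2-\hat g_*^2)\,M(m^2)&=&\int_WP\,(\hat\Lambda-\hat\Lambda_*)\,dx\nn\\
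&+&{1\over\pi}\int_{s_1}^\infty|M|\,\im(\hat T-\hat T_*)\,dx .\qquad
\label{comp}
\enqa
This identity is exact, and $M(m^2)$, $P$ and $|M|$ are all non-negative, with
$M(m^2)>0$. So $g_0\geq g_{0*}$ whenever $\Lambda\geq\Lambda_*$ on $W$ and
$\im T\geq\im T_*$ above $s_1$. The weights depend on the unknown phase
$\delta$, but only their signs are needed.

{\it The lower bound.} We now construct the amplitude with
$\Lambda_*=c_-(x-s_0)$ and with no absorptive part above $s_1$. Define
$T_*=-1/h$, where
\beqa
h(s)&=&-{1\over c_-(s-s_0)}+G(s)+{\gamma\over s_1-s},\label{h}\\
G(s)&=&{1\over\pi}\int_W{\rho(y)\,dy\over y-s},\nn\\
\gamma&=&(s_1-m^2)\left[{1\over c_-d}-G(m^2)\right].\nn
\enqa
The value of $\gamma$ makes $h(m^2)=0$. We require
\beq
{\gamma\over s_1-s_t}>\max\left\{{1\over c_-(s_t-s_0)},\,
{\rho(s_1)\over\pi e}\right\}.
\label{cond}
\enq
This restricts only the masses and $c_-$, and is checked in Sec.~III. In
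particular it implies $\gamma>0$.

We first show that $T_*$ obeys Eq.~(\ref{dr}). Since $\im h>0$ in the upper
half plane, $h$ has no complex zeros. The three terms of $h$ are all positive
for $s<s_0$ and all negative for $s>s_1$. On $(s_0,s_t]$ the function $h$ is
strictly increasing, so its only zero there is $m^2$. Inside $W$ we have
$\im h=\rho>0$, which is elastic unitarity, and $T_*\to0$ at $s_1$. Thus the
only singularities of $T_*$ are the cut $W$ and a pole at $m^2$, with
$g_{0*}^{-2}=h'(m^2)$.

Moreover $T_*=c_-(s-s_0)+O((s-s_0)^2)$ near $s_0$, and $T_*=O(s)$ at infinity.
Cauchy's theorem for $[T_*-c_-(s-s_0)]/(s-s_0)^2$ then gives Eq.~(\ref{dr}),
with $\Lambda_*=c_-(x-s_0)$ and $\im T_*=0$ above $s_1$. The real part of $T_*$
above $s_1$ does not enter that equation. We set it to zero, and then (a)
holds.

Next we show that $\delta_*>\pi/2$. For $x$ inside $W$ let
$z=(x-s_t)/(s_1-x)$. Since $\rho$ is increasing and $\ln z\leq z/e$,
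\beqa
\re G(x)&=&{1\over\pi}\int_W{\rho(y)-\rho(x)\over y-x}\,dy
-{\rho(x)\over\pi}\ln z\nn\\
&\geq&-{\rho(s_1)\over\pi e}\,z .
\enqa
Using $1/(s_1-x)=(1+z)/(s_1-s_t)$ we obtain
\beqa
\re h(x)&\geq&\left[{\gamma\over s_1-s_t}-{1\over c_-(s_t-s_0)}\right]\nn\\
&+&z\left[{\gamma\over s_1-s_t}-{\rho(s_1)\over\pi e}\right],
\enqa
which is positive by Eq.~(\ref{cond}). As $\re h=-\rho\cot\delta_*$, the
amplitude $T_*$ satisfies (c), with $\delta_*=\pi$ at both ends of $W$.

Now let $T$ satisfy (a), (c) and the left half of (b). If $\delta(s_1)<\pi$,
then Eq.~(\ref{theta}) holds. Both integrals in Eq.~(\ref{comp}) are
non-negative, and so $g_0\geq g_{0*}$. If $\delta(s_1)=\pi$, we apply this to a
window ending at $s_1'<s_1$ and let $s_1'\to s_1$. This is allowed because
$\Lambda$ does not depend on $s_1$, the inequality (\ref{cond}) is strict, and
$g_{0*}$ is continuous in $s_1$. Evaluating $h'(m^2)$, we arrive at
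\beqa
{1\over g_0^2}&\leq&{1\over s_1-m^2}
\left[{s_1-s_0\over c_-d^2}+J\right],\label{low}\\
J&=&{1\over\pi}\int_W{\rho(y)\,(s_1-y)\over(y-m^2)^2}\,dy .\nn
\enqa
The amplitude $T_*$ satisfies (a), (b) and (c) and gives equality. Therefore
the bound cannot be improved under these conditions.

{\it The upper bound.} For any $M$, the inequality $|S|\leq1$ gives
\beq
-\im(TM)={\re[(S-1)M]\over2\rho}\leq{|M|-\re M\over2\rho}.
\label{disk}
\enq
Let $p_1=\sqrt{s_1-s_t}$ and choose the semicircle weight,
\beqa
P(x)&=&{8\over\pi p_1^4}\sqrt{(x-s_t)(s_1-x)},\nn\\
M(s)&=&{4\over(\sqrt{s_t-s}+\sqrt{s_1-s})^2}.
\label{semi}
\enqa
Then $|M|-\re M=8N(p)/p_1^4$, where $N=p^2$ for $p\leq p_1$ and
$N=(p-\sqrt{p^2-p_1^2})^2$ for $p\geq p_1$. By (b),
$\int P\hat\Lambda\leq c_+M(s_0)$. Equations (\ref{sr}) and (\ref{disk}) then
give
\beqa
g_0^2&\leq&{d^2\over M(m^2)}\left[c_+M(s_0)+U\right],\label{up}\\
U&=&{128\over p_1^4}\int_0^\infty
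{N(p)\,\phi(s_t+p^2)\over(p^2+s_t-s_0)^2}\,dp .\nn
\enqa
No condition on the phase shift or on the inelasticity was used.

The integrals $G(m^2)$, $J$ and $U$ have simple upper bounds. Since $\phi$
increases, $\rho\leq\rho_0p$ with $\rho_0=1/[16\pi\phi(s_t)]$. With
$w=\sqrt{s_t-m^2}$ and $\alpha=\arctan(p_1/w)$ this gives
\beqa
G(m^2)&\leq&{2\rho_0\over\pi}\,(p_1-w\alpha),\nn\\
J&\leq&{\rho_0\over\pi}\left[(p_1^2+3w^2){\alpha\over w}-3p_1\right].
\label{GJ}
\enqa
The derivative $\phi'=(x-2s_-)/[2(x-s_-)^{3/2}]$ has its maximum,
$\beta=(27s_-)^{-1/2}$, at $x=4s_-$. Hence
$\phi(s_t+p^2)\leq\phi(s_t)+\beta p^2$, and
\beq
U\leq{128\over p_1^4}\left\{\beta K(s_0)
+\left[\phi(s_t)-\beta(s_t-s_0)\right]K'(s_0)\right\}.
\label{U}
\enq
Here, with $b=\sqrt{s_t-\sigma}$ and $B=\sqrt{s_1-\sigma}$,
\beqa
K(\sigma)&=&\int_0^\infty{N(p)\,dp\over p^2+b^2}\nn\\
&=&{B^2\over b}\arctan{p_1\over b}-p_1-{\pi(B-b)^2\over2b}.
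\enqa

\section{Results and conclusions}

We use $m=2.318\GeV$, $m_D=1.867\GeV$, $m_K=0.496\GeV$ and
$\sqrt{s_1}=2.516\GeV$, the $D_s\eta$ threshold. The channels $D_s^*\pi\pi$ and
$D_s3\pi$ open inside this window. They are suppressed by phase space and by
the Zweig rule, and we neglect them in (c), as the lattice analyses do. We
write $c_\pm=\xi_\pm/F_K^2$ with $F_K=110\MeV$. The Weinberg--Tomozawa term
corresponds to $\xi=1$ for $F=F_K$, and to $\xi=1.4$ for $F=F_\pi=93\MeV$.

In GeV units, $d=1.6414$, $w=0.4590$, $p_1=0.8640$, $\alpha=1.0825$ and
$\rho_0=6.857\times10^{-3}$. Equation~(\ref{GJ}) gives
$G(m^2)\leq1.603\times10^{-3}$ and $J\leq1.439\times10^{-3}$. The left side of
Eq.~(\ref{cond}) is then at least $(9.45/\xi_--2.06)\times10^{-3}$. The two
entries on its right side are below $6.54\times10^{-3}/\xi_-$ and
$0.70\times10^{-3}$. So Eq.~(\ref{cond}) holds for $0<\xi_-\leq1.4$.

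For the upper bound we have $M(m^2)=1.9363$, $M(s_0)=0.4526$,
$\phi(s_t)=2.9012$, $\beta=0.14037$, $K(s_0)=0.14333$ and $K'(s_0)=0.05637$.
Equation~(\ref{U}) gives $U\leq38.9$. With $g^2=g_0^2/2$, Eqs.~(\ref{low}) and
(\ref{up}) become
\beq
{41.0\,\xi_-\over1+0.124\,\xi_-}\leq{g_{D_{sJ}DK}^2\over\mbox{GeV}^2}
\leq27.1+26.1\,\xi_+ .
\label{main}
\enq
This is our main result. Table~\ref{tab2} shows it for several bands. If the
driving term lies between its two lowest order values, then
\beq
6.0\GeV\leq g_{D_{sJ}DK}\leq8.0\GeV .
\label{lo}
\enq

\begin{table}[htb]
\caption{Intervals allowed by Eq.~(\ref{main}), in GeV, rounded outwards.}
\begin{tabular}{|c|c|c|c|}
\hline
$\xi_-$ & $\xi_+$ & $g$ & $g_0$\\
\hline
$1$ & $1$ & $6.0$--$7.3$ & $8.5$--$10.4$\\
$1.4$ & $1.4$ & $6.9$--$8.0$ & $9.8$--$11.3$\\
$1$ & $1.4$ & $6.0$--$8.0$ & $8.5$--$11.3$\\
$0.5$ & $2$ & $4.3$--$9.0$ & $6.2$--$12.6$\\
\hline
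\end{tabular}
\label{tab2}
\end{table}

The band (b) is an input, which we have not derived from QCD. The corrections
in Eq.~(\ref{lam}) should be compared with $(x-s_0)/F_K^2$, which rises from
$153$ to $215$ across $W$. For $g_*\approx14.5$, the value suggested by the
$D^*D\pi$ coupling and $SU(3)$ symmetry, $A_B$ falls from $0$ to about $-42$.
The $P$ wave is found to be negligible on the lattice \cite{cheung}, and the
absorptive part of the higher waves above $s_1$ adds a positive amount.
Unitarity confines the $S$-wave part of the crossed integral, at threshold, to
the range from $-12$ to $35$.

The constant $t_0$ and the correction to $t_1$ are of higher chiral order and
are not known accurately. For this reason the last row of Table~\ref{tab2}
allows a factor of two in either direction. Even this row excludes
Eq.~(\ref{old}). To have $g\leq3.8\GeV$, the driving term would have to fall
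below $37\%$ of $(x-s_0)/F_K^2$ somewhere in the window.

Condition (c) is qualitative and refers only to the physical region. The
central values $a=-1.33$~fm and $r=0.27$~fm of refs.~\cite{mohler,torres} give
$k\cot\delta=1/a+rk^2/2<0$ on all of $W$. The same sign holds for the reference
amplitude of ref.~\cite{cheung} at $m_\pi=239\MeV$, which is fitted to levels
up to $130\MeV$ above threshold. If (c) is assumed only up to
$\sqrt{s_1}=2.46\GeV$, Eq.~(\ref{low}) still gives $g\geq5.5\GeV$ for
$\xi_-=1$ and $g\geq3.9\GeV$ for $\xi_-=0.5$.

Some condition of this kind is necessary. In Eq.~(\ref{h}), replace
$\gamma/(s_1-s)$ by $\gamma'/(s_1-s)+\epsilon/(s_z-s)$, with $m^2<s_z<s_t$,
$0<\gamma'<\gamma$ and $\epsilon=(\gamma-\gamma')(s_z-m^2)/(s_1-m^2)$. Since
$G(s_t)\leq2\rho_0p_1/\pi<1/[c_-(s_t-s_0)]$ for $\xi_-\leq1.4$, we have
$h(s_t)<0$ for small $\gamma'$. The argument of Sec.~II shows that the new
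amplitude has the same driving term and the same single pole. Its residue obeys
$g_0^2\leq(s_z-m^2)^2/\epsilon$, which tends to zero as $s_z\to m^2$. Such a
weakly coupled state comes with $a>0$, the opposite of the sign found on the
lattice.

There is also a check that needs neither (c) nor the size of the driving term.
At threshold $T=8\pi\sqrt{s_t}\,a$, and the integral in Eq.~(\ref{dr}) is
non-negative. Hence
\beq
g_0^2\geq{d^2w^2\over(s_t-s_0)^2}\left[\Lambda(s_t)-8\pi\sqrt{s_t}\,a\right].
\enq
If we assume only $\Lambda(s_t)\geq0$, then $g\leq3.8\GeV$ requires
$a\geq-0.59$~fm. The lattice-based values are about $-0.85$~fm \cite{liu} and
$-1.33\pm0.20$~fm \cite{mohler}.

The unitarized chiral value $g_0=10.2\GeV$ lies inside the interval
(\ref{lo}), and so does the lattice value of ref.~\cite{bali}. The central
values $g_0=12.6\GeV$ and $g=9.2\GeV$ of Table~\ref{tab1} would need
$\xi_+\gtrsim2$. Our intervals are wider than the errors of some individual
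fits. Their advantage is that they cover every amplitude that satisfies
(a)--(c), with no choice of regulator, channels or bare states.

We have not located the source of the low value in Eq.~(\ref{old}). We note
that the first term of that sum rule is a quark condensate times the free
spectral density of the $D$-meson correlator. It has been argued that such
factorized terms carry no information about a four-quark pole \cite{lms}.

In conclusion, under conditions (a)--(c) the mass of the $D_{sJ}(2317)$ and the
driving term confine $g_{D_{sJ}DK}$ to the interval (\ref{main}). For a given
Weinberg--Tomozawa term the largest and smallest allowed couplings differ by
about $20\%$ or less, whatever the quark structure of the state. This does not
exclude a four-quark component. It does exclude the factor of three between the
four-quark and $c\bar s$ couplings on which the photoproduction test of
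ref.~\cite{nielsen} was based.

\begin{thebibliography}{99}

\bibitem{babar} B. Aubert {\it et al.} (BaBar Collaboration), Phys. Rev. Lett.
{\bf 90}, 242001 (2003).

\bibitem{nielsen} M. Nielsen, arXiv:hep-ph/0610320.

\bibitem{ww} Z.-G. Wang and S.-L. Wan, Phys. Rev. D {\bf 73}, 094020 (2006).

\bibitem{guo} F.-K. Guo, P.-N. Shen, H.-C. Chiang, R.-G. Ping and B.-S. Zou,
Phys. Lett. B {\bf 641}, 278 (2006).

\bibitem{gam} D. Gamermann, E. Oset, D. Strottman and M. J. Vicente Vacas,
Phys. Rev. D {\bf 76}, 074016 (2007).

\bibitem{mohler} D. Mohler, C. B. Lang, L. Leskovec, S. Prelovsek and
R. M. Woloshyn, arXiv:1308.3175; C. B. Lang {\it et al.}, arXiv:1403.8103.

\bibitem{torres} A. Mart\'{\i}nez Torres, E. Oset, S. Prelovsek and A. Ramos,
arXiv:1412.1706.

\bibitem{bali} G. S. Bali, S. Collins, A. Cox and A. Sch\"afer,
arXiv:1706.01247.

\bibitem{cheung} G. K. C. Cheung {\it et al.} (Hadron Spectrum Collaboration),
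arXiv:2008.06432.

\bibitem{meinel} F. Guyton and S. Meinel, arXiv:2609.11026.

\bibitem{weinberg} S. Weinberg, Phys. Rev. {\bf 137}, B672 (1965).

\bibitem{range} J. Song, L. R. Dai and E. Oset, arXiv:2201.04414;
M. Albaladejo and J. Nieves, arXiv:2203.04864.

\bibitem{gi} B. V. Geshkenbein and B. L. Ioffe, Sov. Phys. JETP {\bf 17}, 820
(1963).

\bibitem{chow} C.-K. Chow and D. Pirjol, Phys. Rev. D {\bf 54}, 2063 (1996).

\bibitem{roy} S. M. Roy, Phys. Lett. B {\bf 36}, 353 (1971).

\bibitem{omnes} R. Omn\`es, Nuovo Cim. {\bf 8}, 316 (1958).

\bibitem{pw} C. Pomponiu and G. Wanders, Nucl. Phys. B {\bf 103}, 172 (1976).

\bibitem{gw} J. Gasser and G. Wanders, arXiv:hep-ph/9903443.

\bibitem{cdd} L. Castillejo, R. H. Dalitz and F. J. Dyson, Phys. Rev.
{\bf 101}, 453 (1956).

\bibitem{dual} C. Lopez and G. Mennessier, Nucl. Phys. B {\bf 118}, 426
(1977); A. Guerrieri and A. Sever, Phys. Rev. Lett. {\bf 127}, 251601 (2021).

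\bibitem{wt} S. Weinberg, Phys. Rev. Lett. {\bf 17}, 616 (1966); Y. Tomozawa,
Nuovo Cim. A {\bf 46}, 707 (1966).

\bibitem{tit} E. C. Titchmarsh, {\it Introduction to the Theory of Fourier
Integrals} (Oxford, 1948), Chap.~V.

\bibitem{musk} N. I. Muskhelishvili, {\it Singular Integral Equations}
(Noordhoff, 1953), Chap.~4.

\bibitem{liu} L. Liu, K. Orginos, F.-K. Guo, C. Hanhart and U.-G. Mei{\ss}ner,
arXiv:1208.4535.

\bibitem{lms} W. Lucha, D. Melikhov and H. Sazdjian, Phys. Rev. D {\bf 100},
014010 (2019).

\end{thebibliography}

\end{document}
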